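# Optimal pumps and the saturation of entanglement bounds at conformal interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective central charge of a two-dimensional conformal interface satisfies $c_{LR}\le c_{\rm eff}\le\min(c_L,c_R)$. We determine when each bound is attained. The lower bound is attained only if the stress tensors split into commuting Virasoro fields, each totally transmitted or totally reflected. The converse holds given the usual formula for the mutual information. We also improve the upper bound by an explicit amount whenever the side with the smaller central charge reflects energy. In particular, $c_{\rm eff}<\min(c_L,c_R)$ for every interface between unitary minimal models of different central charge, contrary to what has been expected for renormalization-group interfaces.

## 1. The problem and the results

Consider a conformal interface between unitary CFTs with central charges $c_L$ and $c_R$. The coefficient $c_{LR}$ measures energy transmission [7], and $c_{\rm eff}$ measures entanglement across the interface. The best general bounds known are
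$$c_{LR}\le c_{\rm eff}\le \min(c_L,c_R).$$
Karch, Kusuki, Ooguri, Sun and Wang derived the upper bound [2]. They conjectured the lower bound and studied its saturation in holographic models [3].

Gramaglia, Karch, Ooguri and Wang recently proved the lower bound, under an assumption on the removal of a regulator [4]. As examples of saturation they give interfaces that transmit a common conformal subalgebra and reflect its complement. They leave open both the necessary conditions for saturation and the classification of the interfaces that saturate.

For the upper bound, lattice computations suggested equality for renormalization-group interfaces [5]. The value $1/2$ is still quoted as the expected one for the tricritical Ising–Ising wall [6].

Write $a_\alpha$ and $b_\alpha$ for the incoming and outgoing stress tensors on side $\alpha\in\{L,R\}$.

**Definition.** The interface is *split* if there are four mutually commuting stress tensors $T_{\alpha\beta}$ on the interface, some possibly zero, with
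$$a_\alpha=T_{\alpha L}+T_{\alpha R},\qquad b_\beta=T_{L\beta}+T_{R\beta}.$$
Thus $T_{\alpha\beta}$ enters from side $\alpha$ and leaves unchanged on side $\beta$. The fields $T_{LR}$ and $T_{RL}$ have central charge $c_{LR}$, and $T_{\alpha\alpha}$ has central charge $c_\alpha-c_{LR}$.

The following results hold in the operator-algebraic setting of Section 2, where $c_{\rm eff}$ is defined without a cutoff.

**Theorem 1.** If $c_{\rm eff}=c_{LR}$, the interface is split. Conversely, a split interface obeying the usual mutual-information formula, (M) below, has $c_{\rm eff}=c_{LR}$.

**Theorem 2.** For $\alpha=L,R$,
$$c_{\rm eff}\le c_\alpha-\frac{(c_\alpha-c_{LR})^2}{8\,[\,c_\alpha^2+6(c_\alpha-c_{LR})\,]}.$$

Let $\mathcal U=\{1-\frac6{m(m+1)}:m=2,3,\dots\}\cup[1,\infty)$ be the set of unitary Virasoro central charges [11]. It contains no point of $(0,\frac12)$.

**Corollary 3.**

1. $c_{\rm eff}=\min(c_L,c_R)$ if and only if $c_{LR}=\min(c_L,c_R)$. In that case $|c_L-c_R|\in\mathcal U$.
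2. If $c_L\neq c_R$ both lie in $[\frac12,1)$, then $c_{\rm eff}<\min(c_L,c_R)$. If also $c_{LR}>0$, then $c_{LR}<c_{\rm eff}$.

The correction in Theorem 2 is at most $1/8$, so it is consistent with holographic equalities at leading order in large $c$. Our argument also reproves $c_{LR}\le c_{\rm eff}$, which we do not claim as new.

**Method.** Our argument parallels that of Avron, Elgart, Graf and Sadun [1], whose language of pumps we borrow. They bound the dissipation in a channel independently of the source, and compute the dissipation of a pump from its energy shift. A pump attaining the bound is noiseless and has a diagonal energy shift.

Here relative entropy replaces charge, and the pump delays one incoming channel. The equality $c_{\rm eff}=c_{LR}$ makes this pump optimal. Its two outputs must then be uncorrelated, since feedback could otherwise lower the dissipation. This forces the splitting.

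## 2. Setting

Test functions are real, smooth and compactly supported. For bounded sets, $I<J$ means $\sup I<\inf J$. Inner products are antilinear in the first argument, and $\langle X\rangle=\langle\Omega,X\Omega\rangle$.

### Stress tensors

A stress tensor of central charge $c$ is a Hermitian Möbius covariant Wightman field $T$ of dimension two satisfying
$$i[T(f),T(g)]=T(f\wedge g)+c\,\nu(f,g),$$
where $f\wedge g=f'g-fg'$ and $\nu(f,g)=-\frac1{24\pi}\int f'''g$. With $x_{jk}=x_j-x_k-i0$,
$$\langle T(x_1)T(x_2)\rangle=\frac{c}{8\pi^2x_{12}^4},\qquad \langle T(x_1)T(x_2)T(x_3)\rangle=\frac{-c}{8\pi^3x_{12}^2x_{13}^2x_{23}^2}.\tag{1}$$

We use the following standard facts [10, 15]. The field generates from $\Omega$ a vacuum Virasoro module $\mathcal H_T$, so $c\in\mathcal U$. It integrates to a projective representation $U_T$ of compactly supported diffeomorphisms, in which $e^{iT(f)}$ represents the time-one flow of $f$. For any interval $I$, both the local algebra $\mathcal V_T(I)$ and the polynomials supported in $I$ generate $\mathcal H_T$ from $\Omega$. With $\mathcal S$ the Schwarzian derivative,
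$$U_T(\rho)^*T(F)U_T(\rho)=T\Big(\frac{F\circ\rho}{\rho'}\Big)-\frac c{24\pi}\int F\,\mathcal S(\rho^{-1}).\tag{2}$$
This is the energy shift of the pump $U_T(\rho)$. The quantum energy inequality of Flanagan and Fewster–Hollands [10] states
$$H_T(f):=T(f^2)+\frac c{12\pi}\int f'^2\ \ge 0.\tag{3}$$

### Interfaces

The interface lies at $x=0$. On either side put $u=t-|x|$ and $v=t+|x|$, so the fields are $a_\alpha(v)$ and $b_\alpha(u)$. Let $\bar\alpha$ be the side opposite to $\alpha$. A double cone on one side has the form $I\times J$ in the coordinates $(u,v)$, with $I<J$.

By a conformal interface we mean the following standard structure.

**(A1) Symmetry.** The Hilbert space carries a positive-energy unitary representation of the covering Möbius group of the time axis. The vacuum $\Omega$ is invariant and spans the kernel of the Hamiltonian $P$.

**(A2) Stress tensors.** The $a_\alpha,b_\alpha$ are stress tensors of central charge $c_\alpha>0$. They and their representations $U_T$ preserve a common core $\mathcal D\ni\Omega$, and
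$$T:=a_L+a_R=b_L+b_R.$$
The fields $a_L,a_R$ commute, and so do $b_L,b_R$. Also $a_\alpha(f)$ commutes with $b_\beta(g)$ if $\operatorname{supp}g<\operatorname{supp}f$. Commutation includes spectral projections. We assume nothing about the opposite time order.

**(A3) Incoming energies.** Fix an even test function $\chi$ equal to $1$ on $[-1,1]$, and put $\chi_S=\chi(\cdot/S)$. The operators $P_\alpha=\lim_{S\to\infty}a_\alpha(\chi_S^2)$ exist and are essentially self-adjoint on $\mathcal D$, and $e^{isP}=e^{isP_L}e^{isP_R}$.

These are the energy-flux operators of [7]. Convergence on a core gives strong convergence of the exponentials. Hence $P_\alpha$ is positive, annihilates $\Omega$, scales under dilations, and commutes with $a_{\bar\alpha}$ and $P_{\bar\alpha}$.

**(A4) Bulk observables.** The algebra $\mathcal A_\alpha(I\times J)$ is a faithful normal copy of the local algebra of the bulk conformal net on side $\alpha$, compatibly with inclusions and (A1). It contains $\mathcal V_{b_\alpha}(I)$ and $\mathcal V_{a_\alpha}(J)$. Moreover:

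- If $\operatorname{supp}\rho<J$, then $U_{b_\alpha}(\rho)$ acts on it as the bulk transformation $\rho\times\mathrm{id}$, and $U_{b_{\bar\alpha}}(\rho)$ commutes with it.
- If $I<\operatorname{supp}\gamma$, then $U_{a_\alpha}(\gamma)$ acts on it as $\mathrm{id}\times\gamma$, and $U_{a_{\bar\alpha}}(\gamma)$ commutes with it.

The vacuum of the theory without an interface gives a faithful normal state $\omega_0$ on each of these algebras. It is invariant under separate Möbius maps of $u$ and $v$. Its modular group acts by the Möbius dilations of $I$ and $J$ [12].

**(A5) Reeh–Schlieder property.** The vector $\Omega$ is separating for polynomials in the stress tensors, and for the von Neumann algebra generated by finitely many of the local algebras above.

By (A5), relations such as (2) and (3) extend from $\mathcal H_T$ to the whole Hilbert space.

Define $c_{\alpha\beta}$ by
$$\langle a_\alpha(v)b_\beta(u)\rangle=\frac{c_{\alpha\beta}}{8\pi^2(v-u-i0)^4}.$$
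By (A2), these numbers are real, $c_{RL}=c_{LR}$, and $c_{\alpha\alpha}=c_\alpha-c_{LR}$.

### The effective central charge

Let $d_\alpha$ be Araki's relative entropy of $\Omega$ with respect to $\omega_0$ on $\mathcal A_\alpha((u_1,u_2)\times(v_1,v_2))$. It is a nondecreasing function of the cross-ratio
$$\xi=\frac{(u_2-u_1)(v_2-v_1)}{(v_1-u_2)(v_2-u_1)}.$$

**(A6) Definition of $c_{\rm eff}$.** The function $d_\alpha$ is finite, and
$$d_\alpha(\xi)=\frac{c_\alpha-c_{\rm eff}}6\log\xi+o(\log\xi),\qquad \xi\to\infty.$$

This is the cutoff-free form of the usual definition [2, 13]. With a cutoff $\epsilon$, an interval at distances $x_1\ll x_2$ from the interface has entropy
$$S\simeq\frac{c_\alpha}6\log\frac{x_1x_2}{\epsilon^2}+\frac{c_{\rm eff}}6\log\frac{x_2}{x_1}.$$
Without the interface it has entropy $S_0\simeq\frac{c_\alpha}3\log(x_2/\epsilon)$. The energy density vanishes in both states, so the relative entropy is $S_0-S$, which gives (A6).

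The converse in Theorem 1, and nothing else, also uses the usual mutual-information description of $c_{\rm eff}$. Put $O_\ell=(-1,-\ell)\times(\ell,1)$.

**(M)** The algebras $\mathcal A_L(O_\ell)$ and $\mathcal A_R(O_\ell)$ generate their tensor product. As $\ell\to0$, their mutual information is $\frac{c_{\rm eff}}3\log\frac1\ell+o(\log\frac1\ell)$. That of $\mathcal A_L(O_\ell)$ and $\mathcal A_R(O_{1/2})$, which stay separated, is $o(\log\frac1\ell)$.

By symmetry we work on the right side, and abbreviate
$$a=a_R,\quad b=b_R,\quad c=c_R,\quad r=c-c_{LR},\quad \kappa=c-c_{\rm eff}\ge0.$$

## 3. A dissipation bound independent of the source

Let $N\subset M$ be von Neumann algebras with a separating unit vector $\Omega$, and let $\omega$ be a faithful normal state on $M$. The relative modular operator $\Delta_M$ on $\overline{M\Omega}$ is determined by
$$\|\Delta_M^{1/2}x\Omega\|^2=\omega(xx^*)$$
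on the core $M\Omega$. The vector $\Delta_M^{1/2}\Omega$ represents $\omega$, and $\Delta_M^{is}$ implements the modular group $\sigma^M_s$ of $\omega$. The relative entropy is $D_M=-\langle\log\Delta_M\rangle$ [14]. Use the same notation for $N$, and assume $D_M<\infty$.

**Lemma 4.**

(a) Let $H\ge0$ have finite expectation in $\Omega$. Put $\theta_s=\operatorname{Ad}e^{\mp isH}$, with either sign. Suppose that $\theta_s(M)\subset M$ and $\omega\circ\theta_s=\omega$ for $s\ge0$, and that $N=\theta_t(M)$. Then
$$D_M-D_N\le2\pi t\,\langle H\rangle.$$

(b) Let $W\in N$ be unitary, and suppose $\langle W^*\sigma_s^M\sigma^N_{-s}(W)\rangle=1+isw+o(s)$ with $w$ real. Then $D_M-D_N\ge w$.

For the vacuum translation generator, (a) is the easy half of Wall's "ant formula" [8]. We need it for an arbitrary positive generator. The proof uses a strip argument in the style of Borchers and Florig [16].

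*Proof.* We first record two elementary facts.

(i) Suppose contractions $X_j(s)$ satisfy $\langle X_j(s)\rangle=1+is\beta_j+o(s)$, with $\beta_j$ real. Then $\langle X_1X_2\rangle=1+is(\beta_1+\beta_2)+o(s)$. Indeed, $\|(X_1^*-1)\Omega\|^2$ and $\|(X_2-1)\Omega\|^2$ are $o(s)$, so the cross term is $o(s)$.

(ii) Suppose $F$ is continuous on $0\le\operatorname{Re}z\le\frac12$, analytic inside, and $|F|\le1$. If $F(is)=1-is\beta+o(s)$ with $\beta$ real, then $\beta\ge0$. Indeed, $(1-F(z))/z$ is $O(1/|z|)$ and has bounded boundary values. It is therefore bounded, by Phragmén–Lindelöf. By Lindelöf's theorem it tends to $\beta$ at $0$. Its real part is nonnegative for real $z>0$.

Extend $\Delta_M^{is}$ and $\Delta_N^{is}$ by zero to the whole Hilbert space. Finiteness of the entropy gives $\langle\Delta_M^{is}\rangle=1-isD_M+o(s)$, and likewise for $N$.

(a) Put $\tau(z)=\pm t(1-e^{\mp2\pi iz})$. It has nonnegative imaginary part in the strip. For $\zeta$ of compact spectral support for $\log\Delta_M$, the function
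$$F_\zeta(z)=\big\langle\Delta_M^{-\bar z}\zeta,\ e^{i\tau(z)H}\Delta_N^z\Omega\big\rangle$$
is bounded, continuous, and analytic inside the strip. On the imaginary axis, $|F_\zeta|\le\|\zeta\|$.

On $\operatorname{Re}z=\frac12$ we have $\pm\tau(z)\ge t$, and $\Delta_N^z\Omega$ represents $\omega$ on $N$. Hence $\eta=e^{i\tau(z)H}\Delta_N^z\Omega$ represents $\omega$ on $M$. For $x\in M$,
$$|\langle x\Omega,\eta\rangle|\le\|x^*\eta\|=\|\Delta_M^{1/2}x\Omega\|.$$
So $|F_\zeta|\le\|\zeta\|$ on this line too, and therefore throughout the strip.

Letting $\zeta\to\Omega$ gives a uniform limit $F$ with $|F|\le1$. By (i),
$$F(is)=1+is\big(D_M-2\pi t\langle H\rangle-D_N\big)+o(s).$$
Now apply (ii).

(b) We have $\|\Delta_M^{1/2}\phi\|=\|\Delta_N^{1/2}\phi\|$ on the domain of $\Delta_N^{1/2}$. By the three-lines theorem, $\Delta_M^z\Delta_N^{-z}$ extends to a weakly continuous family of contractions on the strip, analytic inside. Its expectation $F$ in $W\Omega$ satisfies
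$$F(is)=\big\langle W^*\sigma_s^M\sigma_{-s}^N(W)\,\Delta_M^{is}\Delta_N^{-is}\big\rangle=1+is(w-D_M+D_N)+o(s).$$
Apply (ii). ∎

## 4. Two preparations

**Moving the cut.** For large real $n$, take
$$M=\mathcal A_R((-n,0)\times(1,n)),\qquad \omega=\omega_0.$$
Let $\theta_s$ be the bulk action of the time $-s$ flow of the Möbius vector field $p_n(u)=(1+u/n)^2$. For $s\ge0$ it maps $M$ into itself and preserves $\omega_0$. Put $N=\theta_t(M)$, with $t>0$.

The cross-ratios of $M$ and $N$ are $\xi=(n-1)/2$ and $\xi/(1+t+t/n)$. Telescoping in (A6) gives
$$\liminf_{n\to\infty}(D_M-D_N)\le\frac\kappa6\log(1+t)\le\limsup_{n\to\infty}(D_M-D_N).\tag{4}$$

**Reflected energy.** The next lemma is a form of the universality of energy reflection [7].

**Lemma 5.** For $\psi\in\mathcal D\cap\mathcal H_a$, the vector $\big(b(g)-\frac rc\,a(g)\big)\psi$ is orthogonal to $\mathcal H_a$.

*Proof.* Put $Z=b(g)-\frac rc\,a(g)$. The projection onto $\mathcal H_a$ commutes with the Möbius group, and the representation of lowest weight two occurs exactly once in $\mathcal H_a$. So the projection of $b(g)\Omega$ is a fixed multiple of $a(g)\Omega$. The two-point functions give the multiple $r/c$. Thus $Z\Omega\perp\mathcal H_a$.

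A polynomial $Y$ in $a$ supported after $g$ commutes with $Z$. Hence $ZY\Omega=YZ\Omega\perp\mathcal H_a$, and $\langle Y\Omega,Z\psi\rangle=0$. These vectors $Y\Omega$ are dense in $\mathcal H_a$. ∎

## 5. An optimal pump has uncorrelated outputs

**Proposition 6.** We have $\kappa\le r$. If $\kappa=r$, then
$$e^{-isP_R}\,b_R(g)\Omega\ \perp\ \mathcal H_{b_L}\qquad\text{for all $g$ and all $s>0$.}\tag{5}$$

*Proof.* **Step 1: a pump with feedback.** Choose:

- a test function $g$ supported in $(0,Y)$;
- a smooth $f$ equal to $1$ on $(-\infty,Y]$ and to $0$ on $[2Y,\infty)$, with $\int f'^2=O(1/Y)$;
- a self-adjoint unitary $X\in\mathcal V_{b_L}((-2,-1))$, with spectral projections $\Pi_\pm$;
- a diffeomorphism $\gamma$ compactly supported in $(0,\infty)$, with $\gamma(1)>2Y$.

Put $U=U_a(\gamma)$. For real $\varepsilon$ with $|\varepsilon g|\le\frac12$, put $f_\pm=f\sqrt{1\pm\varepsilon g}$. Take a test function $\varphi$ equal to $1+x$ on $[-1,1]$, and define
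$$H=U^*\Big(\sum_\pm\Pi_\pm\,H_b\big(\varphi(\cdot/n)f_\pm\big)\Big)U.$$
By (3), $H\ge0$.

We claim that $\operatorname{Ad}e^{-isH}=\theta_s$ on $M$ for $s\ge0$. For large $n$, the pump $U$ moves the $v$-interval of $M$ to $(\gamma(1),n)$. Both vector fields $\varphi(\cdot/n)^2f_\pm^2$ are supported before this interval and equal $p_n$ on $(-n,0)$. By (A4), both implement $\theta_s$, and the $\Pi_\pm$ commute with the resulting algebras. Finally, $U^*$ restores the $v$-interval. This proves the claim.

By Lemma 5 and (2),
$$\langle U^*b(F)U\rangle=-\frac r{24\pi}\int F\,\mathcal S(\gamma^{-1}).$$
Also $f_\pm^2=f^2\pm\varepsilon g$, $\int f_\pm'^2\le\int f'^2+\varepsilon^2\int g'^2$, and $X$ commutes with $U$. Apply Lemma 4(a) and (4), letting $n\to\infty$ and then $t\to0$. This gives
$$\kappa\le-\frac r2\int f^2\mathcal S(\gamma^{-1})+12\pi\varepsilon\,\langle X\Omega,U^*b(g)U\Omega\rangle+c\int f'^2+c\,\varepsilon^2\!\int g'^2.\tag{6}$$

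**Step 2: the choice of pump.** In the coordinate $w=j(v)=-1/v$, the pump will be a time delay. Let $\Phi_S$ be the time-one flow of $\chi_S^2$, so that $\Phi_S(w)=w+1$ on $[-S,S-1]$. Put $\delta=1/(3Y)$.

Choose a diffeomorphism $\Gamma_S$, compactly supported in $(-\infty,0)$, that equals $\Phi_S$ on $(-\infty,-1-\delta]$. Let $\gamma_S=j^{-1}\Gamma_Sj$ on $(0,\infty)$, extended by the identity. Then $\gamma_S(1)>3Y$.

On $(0,3Y]$, the map $\gamma_S^{-1}$ is the time $-1$ flow of $v^2\chi(1/(Sv))^2$. These vector fields are bounded in $C^2$ there, uniformly in $S$. Also $\gamma_S^{-1}(v)=v/(1+v)$ for $1/(S-1)\le v\le3Y$.

Hence $m_S=(\gamma_S^{-1})''/(\gamma_S^{-1})'$ converges boundedly on $(-\infty,3Y]$. Its limit is $0$ for $v<0$ and $-2/(1+v)$ for $v>0$. Since $\mathcal S(\gamma_S^{-1})=m_S'-m_S^2/2$, integration by parts gives
$$\int f^2\,\mathcal S(\gamma_S^{-1})\longrightarrow-2.\tag{7}$$

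**Step 3: the limiting correlation.** Let $\Lambda$ implement the Möbius rotation that carries $(0,\infty)$ to $(-\infty,0)$ by $j$. Write $\Lambda b(g)\Lambda^*=b(\tilde g)$, $U_S=U_a(\gamma_S)$ and $V_S=e^{ia(\chi_S^2)}$.

The diffeomorphism $\Gamma_S\Phi_S^{-1}$ is supported in $[-\delta,\infty)$, which lies after $\operatorname{supp}\tilde g$. By (A2),
$$\Lambda U_S^*b(g)U_S\Omega=V_S^*\,b(\tilde g)V_S\Omega.$$

The vectors $b(\tilde g)V_S\Omega$ are bounded as $S\to\infty$. To see this, write $\tilde g$ as a difference of two squares of test functions. For any test function $F$, the operators $H_{b_R}(F)$ and $H_{b_L}(F)$ are positive and commute. Therefore
$$\|H_{b_R}(F)V_S\Omega\|\le\big\|\big(a_R(F^2)+a_L(F^2)+\text{const}\big)V_S\Omega\big\|.$$
For large $S$, the unitary $V_S$ translates $a_R(F^2)$ by one unit and commutes with $a_L$. The right side is then independent of $S$.

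Since $V_S\Omega\to\Omega$, boundedness gives $b(\tilde g)V_S\Omega\to b(\tilde g)\Omega$ weakly. Since also $V_S\to e^{iP_R}$ strongly, the correlation in (6) converges to
$$\mu=\langle\Lambda X\Omega,\ e^{-iP_R}b(\tilde g)\Omega\rangle.$$

**Step 4: optimality.** In (6), let $S\to\infty$ using (7), and then let $Y\to\infty$. We obtain
$$\kappa\le r+12\pi\varepsilon\mu+c\,\varepsilon^2\int g'^2.$$
Taking $\varepsilon=0$ gives $\kappa\le r$. If $\kappa=r$, small $\varepsilon$ of both signs force $\mu=0$.

The vectors $\Lambda X\Omega$ span a dense subspace of $\mathcal H_{b_L}$. This proves (5) for $s=1$ and test functions supported in $(-\infty,0)$. Translations and dilations give the general case. ∎

## 6. Uncorrelated outputs force a splitting

Assume $c_{\rm eff}=c_{LR}$, so that (5) holds. Let $E_\alpha$ be the projection onto $\ker P_{\bar\alpha}$, the states whose incoming energy lies entirely on side $\alpha$. Then $E_\alpha$ commutes with $a_\alpha$, and $E_LE_R$ is the projection onto $\Omega$. In particular,
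$$E_\alpha T(g)\Omega=a_\alpha(g)\Omega.$$

**Step 1: splitting the vectors.** Average (5) over $s>0$, and do the same with $e^{isP_L}=e^{isP}e^{-isP_R}$. The mean ergodic theorem gives
$$E_\alpha b_R(g)\Omega\perp\mathcal H_{b_L}.\tag{8}$$
For $\eta=b_R(g)\Omega$, it follows that
$$\|E_\alpha\eta\|^2=\langle T(g)\Omega,E_\alpha\eta\rangle=\langle a_\alpha(g)\Omega,\eta\rangle.$$
The sum over $\alpha$ is $\langle T(g)\Omega,\eta\rangle=\|\eta\|^2$. The projections $E_L,E_R$ are orthogonal on $\Omega^\perp$, so $\eta=E_L\eta+E_R\eta$. Using $b_L=T-b_R$, we get for both $\beta$
$$b_\beta(g)\Omega=(E_L+E_R)\,b_\beta(g)\Omega.\tag{9}$$

**Step 2: the commutator of incoming and outgoing fields.** Put $f_s=f(\cdot-s)$. Call a continuous, polynomially bounded vector function of $s$ *positive-frequency* if its Fourier transform is supported in $[0,\infty)$. This can be tested against a dense set of vectors, and it is preserved by bounded operators. Such a function is a boundary value of an analytic function. If it vanishes for all large $s$, it therefore vanishes identically.

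Write $\equiv$ for equality modulo positive-frequency functions, and put $\eta=b_\beta(g)\Omega$. For either $\alpha$,
$$b_\beta(g)a_\alpha(f_s)\Omega\equiv0,\qquad a_\alpha(f_s)E_{\bar\alpha}\eta=e^{isP_\alpha}a_\alpha(f)E_{\bar\alpha}\eta\equiv0.$$
The second expression is defined because $E_{\bar\alpha}\eta=\eta-E_\alpha\eta$ and $E_\alpha$ commutes with $a_\alpha(f)$. Using these relations and (9),
$$\begin{aligned}
[a_\alpha(f_s),b_\beta(g)]\Omega&\equiv E_\alpha a_\alpha(f_s)\eta\\
&=E_\alpha T(f_s)\eta-E_\alpha a_{\bar\alpha}(f_s)\eta\\
&\equiv E_\alpha T(f_s)\eta-E_\alpha E_{\bar\alpha}a_{\bar\alpha}(f_s)\eta\\
&\equiv E_\alpha[T(f_s),b_\beta(g)]\Omega-\langle[a_{\bar\alpha}(f_s),b_\beta(g)]\rangle\,\Omega.
\end{aligned}$$
The first and last expressions vanish for large $s$, by (A2). They are therefore equal for all $s$. At $s=0$ this reads
$$i[a_\alpha(f),b_\beta(g)]\Omega=E_\alpha b_\beta(f\wedge g)\Omega+c_{\alpha\beta}\,\nu(f,g)\Omega.\tag{10}$$

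**Step 3: the four fields.** Let $x$ denote the coordinate function. Given a test function $k$, choose a test function $\varphi$ equal to $1$ near its support. Then $2k=(x\varphi)\wedge k-\varphi\wedge(xk)$. Define
$$T_{\alpha\beta}(k)=\tfrac i2\big([a_\alpha(x\varphi),b_\beta(k)]-[a_\alpha(\varphi),b_\beta(xk)]\big).$$
By (10), $T_{\alpha\beta}(k)\Omega=E_\alpha b_\beta(k)\Omega$. By (A5), polynomial identities can be checked on $\Omega$. Hence the definition does not depend on $\varphi$, and
$$\sum_\beta T_{\alpha\beta}=a_\alpha,\qquad\sum_\alpha T_{\alpha\beta}=b_\beta,$$
$$i[a_\alpha(f),b_\beta(g)]=T_{\alpha\beta}(f\wedge g)+c_{\alpha\beta}\,\nu(f,g).\tag{11}$$
By (11), the $T_{\alpha\beta}$ are Möbius covariant of dimension two, and $a_\alpha,b_\beta$ commute on disjoint supports. Since $\varphi$ can be supported arbitrarily near $\operatorname{supp}k$, all these fields are mutually local.

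**Step 4: the fields commute.** Since $T_{\alpha\beta}(k)\Omega\in\ker P_{\bar\alpha}$, the function $[a_{\bar\alpha}(f_s),T_{\alpha\beta}(k)]\Omega$ is positive-frequency. It vanishes for large $s$, so
$$[a_{\bar\alpha}(f),T_{\alpha\beta}(k)]=0.\tag{12}$$

Next put $Z(s)=[T_{L\beta}(k_s),T_{R\beta'}(h)]$. By (11) and (12), $Z'(s)=i[a_L(\chi_S^2),Z(s)]$ for large $S$. Apply this to $\Omega$, pair with vectors in $\mathcal D$, and let $S\to\infty$. The result is
$$\frac d{ds}Z(s)\Omega=iP_LZ(s)\Omega.$$
Thus $\|Z(s)\Omega\|$ is constant. It vanishes for large $s$ by locality, so $Z=0$.

Finally put $Z_\alpha=[T_{\alpha L}(k),T_{\alpha R}(h)]$. We now have $Z_L+Z_R=[b_L(k),b_R(h)]=0$. By (12) and (A3), $Z_\alpha\Omega\in\ker P_{\bar\alpha}$. Both vectors therefore lie in $\ker P_L\cap\ker P_R=\mathbb C\Omega$. But $\langle Z_\alpha\rangle=0$ by (8), so $Z_\alpha=0$.

The four fields thus commute with one another. The left side of (11) then equals $i[T_{\alpha\beta}(f),T_{\alpha\beta}(g)]$, so $T_{\alpha\beta}$ is a stress tensor of central charge $c_{\alpha\beta}$. The interface is split. ∎

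## 7. The converse in Theorem 1

Suppose the interface is split and satisfies (M).

**Step 1: integrating the four fields.** The $T_{\alpha\beta}$ satisfy (11), so they are polynomials in the $a_\alpha,b_\beta$. On the subspace they generate from $\Omega$, they define a tensor product of four vacuum Virasoro nets.

Let $\mathcal M(K)$ be the algebra generated by the $a_\alpha,b_\beta$ in an interval $K$. Its restriction to that subspace is a covariant subnet with cyclic vacuum. Such a subnet is the whole net [15]. The restriction is faithful by (A5). So the commuting representations $U_{\alpha\beta}:=U_{T_{\alpha\beta}}$ lift to the algebras $\mathcal M(K)$, and (3) holds for them.

By (A4), $\mathcal M(K)$ commutes with $\mathcal A_\alpha(I\times J)$ whenever $I<K<J$. Moreover, each $U_{RR}(\rho)$ commutes with every left bulk algebra. Indeed, it commutes with $U_{a_L}$ and $U_{b_L}$, and these can move any left double cone to one with $I<\operatorname{supp}\rho<J$.

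**Step 2: an entropy estimate.** Let $F(y,z)$ be the relative entropy of $\Omega$ on
$$\mathcal A_L(O_\ell)\vee\mathcal A_R\big((-1,y)\times(z,1)\big)$$
with respect to the product of its own left marginal and $\omega_0$. By the chain rule [14, Theorem 5.15], $F$ is the mutual information plus $d_R$. So (M) and (A6) give
$$F(-\ell,\ell)-F(-\tfrac12,\tfrac12)=\frac{c+c_{\rm eff}}6\log\frac1\ell+o\Big(\log\frac1\ell\Big).\tag{13}$$
We bound the left side by moving $y$ and then $z$. Below, $C$ denotes an absolute constant.

For $-\frac12\le y\le-\ell$, choose a test function $f$ supported in $(-\infty,\ell)$ such that
$$f(u)=\frac{1+u}{1+y}\ \text{ on }[-1,y],\qquad \int f'^2\le\frac1{\ell-y}+C.$$
The operator $H_b(f)$ commutes with the left algebra. It generates a Möbius flow on the right algebra that moves $y$ with initial speed one. Apply Lemma 4(a) in small steps and sum:
$$F(-\ell,\ell)-F(-\tfrac12,\ell)\le\frac c6\log\frac1\ell+O(1).$$

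For $\ell\le z\le\frac12$, choose test functions $f_1,f_2$ supported in $(-\frac12,\infty)$ and $(-\ell,\infty)$ respectively. Make them agree on a neighbourhood of $[z,\infty)$ and equal $(1-v)/(1-z)$ on $[z,1]$, with
$$\int f_1'^2\le C,\qquad\int f_2'^2\le\frac1{z+\ell}+C.$$
Take $H=H_{T_{RR}}(f_1)+H_{T_{RL}}(f_2)\ge0$. If $\phi^i_s$ is the flow of $f_i^2$, then up to a phase
$$e^{isH}=U_{RR}(\phi_s^1\phi^2_{-s})\,U_a(\phi_s^2).$$
For $s\ge0$, the factor $U_a(\phi^2_s)$ shrinks the right region by a Möbius map and commutes with the left algebra. The other factor commutes with both resulting algebras, by Step 1. Summing Lemma 4(a) again gives
$$F(-\tfrac12,\ell)-F(-\tfrac12,\tfrac12)\le\frac{c_{LR}}6\log\frac1\ell+O(1).$$

Comparison with (13) yields $c_{\rm eff}\le c_{LR}$. Proposition 6 gives the reverse inequality. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

We now place a feedback pump inside the region and use it to extract energy. The construction resembles Hotta's quantum energy teleportation [9].

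**Step 1: the energy shift.** Let $X=\sum_xx\,\Pi_x$ be a self-adjoint element with finite spectrum in $\mathcal V_a(J_0)$, where $\overline{J_0}\subset(1,\infty)$ is compact. Let the $\rho_x$ be diffeomorphisms compactly supported in $(-\infty,0)$. Put
$$W=\sum_x\Pi_xU_b(\rho_x).$$
In the notation of Section 4, $W\in N$ for small $t$ and large $n$.

The modular groups of $M$ and $N$ act identically on $v$. Use the Möbius coordinate in which $\theta_s$ is $u\mapsto u-s$ and the cut of $M$ is at $0$. The modular groups are then the dilations by $e^{2\pi s}$ about $0$ and $-t$. Hence, on $N$,
$$\sigma_s^M\sigma^N_{-s}=\theta_{t(e^{2\pi s}-1)}.$$
Here $\theta_\tau$ is implemented by $e^{-i\tau b(p)}$, for a test function $p$ supported before $1$ and equal to $p_n$ on $[-n,0]$. Differentiating at $s=0$ shows that Lemma 4(b) applies with
$$w=-2\pi t\sum_x\big\langle\Pi_x\Omega,\ \big(U_b(\rho_x)^*b(p)U_b(\rho_x)-b(p)\big)\Omega\big\rangle.$$

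Put $f_x=(\rho_x')^{-1/2}$, so that $-\int\mathcal S(\rho_x^{-1})=2\int f_x'^2$. Use (2) and (4), letting $n\to\infty$ and then $t\to0$. We get
$$\frac\kappa{12\pi}\ge-\sum_x\Big\langle\Pi_x\Big(b(f_x^2-1)+\frac c{12\pi}\int f_x'^2\Big)\Big\rangle.\tag{14}$$

Inequality (14) holds for all positive smooth $f_x$ with $f_x-1$ compactly supported in $(-\infty,0)$. The only further condition needed to define $\rho_x$ is $\int(f_x^{-2}-1)=0$. We can enforce it by adding to $f_x^{-2}$ a rescaled bump of height $O(1/K)$ on $(-2K,-K)$. By scaling, its contribution to (14) vanishes as $K\to\infty$.

**Step 2: linear feedback.** For a test function $g$ supported in $(-\infty,0)$ and $0<\varepsilon<1$, take
$$f_x^2=\varepsilon+(1-\varepsilon)(1-xg)^2.$$
Then $f_x'^2\le x^2g'^2$. Let $\varepsilon\to0$ in (14). Next let $X$ tend to $\lambda a(h)$ through simple functions of $a(h)$, where $\lambda\in\mathbb R$ and $\operatorname{supp}h\subset(1,\infty)$. By Lemma 5,
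$$\frac\kappa{12\pi}\ge2\lambda\,\frac rc\,A-\lambda^2\Big(\frac rc\,B+C\Big),\tag{15}$$
where
$$A=\langle a(h)a(g)\rangle,\qquad B=\langle a(h)^2a(g^2)\rangle,\qquad C=\frac c{12\pi}\langle a(h)^2\rangle\int g'^2.$$

**Step 3: explicit test functions.** Define $Q_m(\phi)=\int_0^\infty p^m|\hat\phi(p)|^2dp$, with $\hat\phi(p)=\int\phi(w)e^{ipw}dw$. The form $Q_3$ is Möbius invariant on vector fields. The form
$$Q_1(\phi)=\frac12\iint\frac{(\phi(w)-\phi(w'))^2}{(w-w')^2}\,dw\,dw'\tag{16}$$
is Möbius invariant on functions.

Write $g(u)=G(-u)$ and $h(v)=v^2k(1/v)$, with $k$ supported in $(0,1)$. From (1),
$$A=\frac c{8\pi^2}\int_0^\infty G'(y)\,m(y)\,dy,\qquad m(y)=\frac13\int_0^1\frac{k(w)\,dw}{w(1+yw)^3},$$
$$B=\frac c{8\pi^3}\int_0^\infty G(y)^2\,Q_1\Big(\frac{k(w)}{(1+yw)^2}\Big)dy,\qquad C=\frac{c^2}{576\pi^3}\,Q_3(k)\int_0^\infty G'^2.$$

Choose
$$k(w)=w^2(1-w)^2\ \text{ on }[0,1],\qquad G(0)=0,\qquad G'(y)=(1+2y/5)^{-3}.$$
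We justify these choices by approximation below. We have $\int G'^2=\frac12$ and $G(y)\le\min(y,\frac54)$.

With $j_2$ the spherical Bessel function, $|\hat k(2p)|=|j_2(p)|/(2p^2)$. The Weber–Schafheitlin integrals $\int_0^\infty j_2^2\,p^{-1}dp=\frac1{12}$ and $\int_0^\infty j_2^2\,p^{-3}dp=\frac1{72}$ give
$$Q_3(k)=\tfrac13,\qquad Q_1(k)=\tfrac1{72}.$$

The probability density $12w(1-w)^2$ has mean $2/5$. Jensen's inequality therefore gives $m(y)\ge G'(y)/36$.

To bound $B$, put $\sigma=\sqrt{1+y}$, $w=x/(x+\sigma(1-x))$ and $q=x(1-x)$. Then
$$\frac{k(w)}{(1+yw)^2}=\frac{q^2}{(\sigma+(\sigma-1)^2q)^2}.$$
As a function of $q^2=k(x)$, this has Lipschitz constant at most $\sigma^{-2}$. By (16), its $Q_1$ is at most $1/(72(1+y)^2)$. Splitting the integral at $y=1$ gives
$$\int_0^\infty\frac{G^2}{(1+y)^2}\,dy\le\frac18+\frac{25}{32}<1.$$
Altogether,
$$A\ge\frac c{576\pi^2},\qquad B\le\frac c{576\pi^3},\qquad C=\frac{c^2}{3456\pi^3}.$$

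For the approximation, first fix a test function $G$. The three expressions are continuous in $k\in H_0^2(0,1)$, a space that contains our $k$. For this $k$, they are continuous in the norm $\|G'\|_2$, because $m\in L^2$ and by Hardy's inequality. Test functions on $(0,\infty)$ are dense in $\{G:G(0)=0,\ G'\in L^2\}$. So (15) holds for our choices.

By Proposition 6, $r\ge\kappa\ge0$. Inserting the bounds in (15) and maximizing over $\lambda\ge0$ gives
$$\kappa\ \ge\ 12\pi\Big(\frac r{576\pi^2}\Big)^2\frac{3456\pi^3}{c^2+6r}=\frac{r^2}{8(c^2+6r)}.\qquad∎$$

## 9. Proof of Corollary 3

Label the sides so that $c_R\le c_L$. We have shown
$$\frac{r^2}{8(c^2+6r)}\le\kappa\le r,$$
so $\kappa=0$ if and only if $r=0$. In that case $c_{\rm eff}=c_{LR}=c_R$, and the interface is split by Theorem 1. The field $T_{LL}$ then has central charge $c_L-c_R$, which must lie in $\mathcal U$. This proves part 1.

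Under the hypothesis of part 2, $0<c_L-c_R<\frac12$, so part 1 gives $c_{\rm eff}<c_R$. Suppose $c_{\rm eff}=c_{LR}>0$. Theorem 1 gives $c_{LR}\in\mathcal U$, so $\frac12\le c_{LR}\le c_R$. Then $T_{LL}$ has central charge in $(0,\frac12)$, which is impossible. ∎
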